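\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage[skip=0.5\baselineskip, indent=0pt]{parskip}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}

\title[The Wasserstein rate for Random Normal Matrices]{A short proof of the optimal Wasserstein rate for the eigenvalues of Random Normal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
García Arias showed that the eigenvalues of an $n\times n$ Random Normal Matrix, with a regular potential and a convex droplet, are at expected $2$-Wasserstein distance $O(n^{-1/2})$ from the equilibrium measure. We give a short proof that does not use the correlation kernel and treats the bulk and the edge together. A reflection across the boundary of the droplet bounds the distance by the logarithmic energy, and Jensen's inequality bounds the energy. We also show that a hypothesis implicit in the original proof, the absence of outposts, cannot be dropped: without it the sharp rate is $\sqrt{\log n/n}$.
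\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a Random Normal Matrix repel each other, and so they fill their limiting support, the droplet, more evenly than independent points would. The Wasserstein distance detects the difference. In the plane, $n$ independent uniform points are at distance about $\sqrt{\log n/n}$ from their law, while the best possible configurations are at distance about $1/\sqrt n$.

García Arias \cite{GA} proved that the eigenvalues attain the second rate. His proof divides the plane into bulk, edge and exterior, and uses asymptotics of the correlation kernel in each region. The bulk requires a smoothing inequality for the Neumann heat flow and fractional Sobolev estimates for eigenfunctions. The edge requires a dyadic chain of transport plans and a separate correction along the normals to the boundary.

Here we work directly with the joint density of the eigenvalues. Up to a constant it is the exponential of minus an energy, so a lower bound for the normalizing constant shows that the energy is typically small. A deterministic inequality then converts small energy into small Wasserstein distance. Apart from classical facts about potentials and the Laplacian, the only result we quote for this is Peyre's comparison between $W_2$ and $\dot H^{-1}$, which is also the starting point of \cite{GA}.

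Section~\ref{sec:background} fixes the notation and the assumptions. Section~\ref{sec:results} states the results and relates them to earlier work, and Section~\ref{sec:proofs} proves them.

\section{Background}\label{sec:background}

We write $dA=\frac1\pi\,dx\,dy$. Constants depend only on the potential $Q$, and $X\lesssim Y$ means that $X\le CY$ for all large $n$. (For small $n$ the expected distance can be infinite, since $Q$ may grow only logarithmically.)

\subsection{Wasserstein distance}

For probability measures $\nu,\sigma$ on $\CC$, the quantity $W_2^2(\nu,\sigma)$ is the infimum of $\int|z-w|^2\,d\pi(z,w)$ over the measures $\pi$ with marginals $\nu$ and $\sigma$. Peyre's inequality \cite[Theorem 1]{Peyre}, which we need only for compactly supported measures, states that
\begin{equation}\label{eq:peyre}
W_2(\nu,\sigma)\le 2\sup\left\{\left|\int f\,d(\nu-\sigma)\right| \;:\; f\in C^1(\CC),\ \int|\nabla f|^2\,d\sigma\le1\right\}.
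\end{equation}

\subsection{Logarithmic energy}

For signed measures with bounded density and compact support, let
\[
U^\nu(z)=\int\log\frac1{|z-w|}\,d\nu(w),\qquad I(\nu,\nu')=\int U^\nu\,d\nu',\qquad I(\nu)=I(\nu,\nu).
\]
Then $U^\nu\in C^1(\CC)$ and $\Delta U^\nu=-2\pi\nu$. If $\tau$ has total mass zero, then $U^\tau=O(|z|^{-1})$ and $\nabla U^\tau=O(|z|^{-2})$ at infinity. Green's formula therefore gives $2\int\phi\,d\tau=\int\nabla\phi\cdot\nabla U^\tau\,dA$ for every bounded Lipschitz $\phi$ with $\nabla\phi\in L^2$. The choice $\phi=U^\tau$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:green}
I(\tau)=\frac12\int|\nabla U^\tau|^2\,dA\ge0,\qquad \left|\int\phi\,d\tau\right|^2\le\frac12\,I(\tau)\int|\nabla\phi|^2\,dA .
\end{equation}

\subsection{Random normal matrices}

In the model with potential $Q:\CC\to\mathbb R$, the eigenvalues have the law
\begin{equation}\label{eq:law}
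d\PP(z_1,\dots,z_n)\propto\prod_{i<j}|z_i-z_j|^2\prod_{i}e^{-nQ(z_i)}\,dA(z_i).
\end{equation}
Their empirical measure $\mu=\frac1n\sum\delta_{z_i}$ converges to the equilibrium measure $d\sigma=\frac14\Delta Q\,\one_S\,dA$, whose compact support $S$ is the droplet. We write $d_S(z)$ for the distance from $z$ to $S$.

Let $\widehat Q$ be the largest subharmonic function that is at most $Q$ and at most $\log_+|z|^2+O(1)$. By classical potential theory \cite{ST,AHM15}, $\widehat Q+2U^\sigma$ is constant, and the function
\[
\zeta:=Q-\widehat Q=Q+2U^\sigma-\text{const}
\]
is non-negative and vanishes on $S$. Its zero set $S^*\supseteq S$ is the coincidence set. The components of $S^*\setminus S$, if there are any, are called outposts.

\begin{remark}\label{rem:assumptions}
We call $Q$ \emph{regular} if it satisfies the assumptions of \cite[Remark 1]{GA}:
\begin{itemize}
\item $Q\in C^2(\CC)$ and $\liminf_{|z|\to\infty}Q(z)/\log|z|^2>1$;
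\item $Q$ is real-analytic near $S$, and $\Delta Q\neq0$ on $S$;
\item $\partial S$ is a real-analytic Jordan curve.
\end{itemize}
\end{remark}

From now on $Q$ is regular, and we place the origin in the interior of $S$. There are then constants $a,b,\delta>0$ such that
\begin{equation}\label{eq:basic}
a\le\tfrac14\Delta Q\le b\ \text{ on } S,\qquad \zeta(z)\ge\delta\log|z|\ \text{ for large }|z|,\qquad \int e^{-n\zeta/2}\,dA\lesssim1 .
\end{equation}
The third bound follows from the second and from $\zeta\ge 0$.

\section{Main results}\label{sec:results}

Our aim is the main theorem of \cite{GA}, called there the global version. The bulk version and the results on homogeneous point processes in that paper are separate statements, which we do not discuss.

\begin{theorem}[García Arias]\label{thm:main}
Let $Q$ be a regular potential whose droplet is convex, with $S^*=S$. Then
\[
\EE\,W_2(\mu,\sigma)\le\left(\EE\,W_2^2(\mu,\sigma)\right)^{1/2}\lesssim\frac1{\sqrt n}.
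\]
\end{theorem}

The condition $S^*=S$ is not printed in \cite[Theorem 2]{GA}, but it is used in the proof. The exterior kernel estimate of \cite[Section 4.4.1]{GA} needs $Q-\widehat Q$ to be bounded away from zero on compact sets disjoint from $S$. Part (a) of the next theorem shows that the statement is false if the condition is simply omitted. Parts (b) and (c) give what is true under the printed hypotheses alone.

\begin{theorem}[Potentials with outposts]\label{thm:outposts}
Consider regular potentials with convex droplet, without assuming $S^*=S$.
\begin{enumerate}[(a)]
\item There is such a potential, with $S$ the closed unit disc, for which $\EE\,W_2(\mu,\sigma)\gtrsim\sqrt{\log n/n}$.
\item For each such potential there is $r>0$ with the following property. If $N$ is the number of eigenvalues at distance more than $r$ from $S$, then $\EE\,W_2(\mu,\sigma)\lesssim1/\sqrt n$ if and only if $\EE\sqrt N\lesssim1$.
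\item Each such potential satisfies $\EE\,W_2(\mu,\sigma)\lesssim\sqrt{\log n/n}$.
\end{enumerate}
\end{theorem}

For the Ginibre ensemble, Theorem~\ref{thm:main} is due to Prod'Homme \cite{Prod}, and Jalowy \cite{Jal} obtained the same rate for $W_1$ by means of logarithmic potentials. Outposts that attract a bounded number of eigenvalues are studied by Ameur and Cronvall \cite{AC}.

The work closest to ours in method is that of Chafaï, Hardy and Maïda \cite{CHM}. We follow their scheme: smear the charges, bound the partition function by Jensen's inequality, and compare the energy with a transport distance. Their result concerns $W_1$ and loses a factor $\sqrt{\log n}$. Bounds for $W_2$ in terms of the energy were proved by Steinerberger \cite{Stein} on compact manifolds and by Huesmann and Leblé \cite{HL} for stationary point processes. In those settings the reference measure has no edge. Our main addition is Proposition~\ref{prop:transport}, which handles the edge by a quasiconformal reflection (in the sense of Ahlfors \cite{Ahl}), the usual device for extending functions of finite Dirichlet integral.

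Sharp energy estimates like Proposition~\ref{prop:energy}, and the splitting formula \eqref{eq:split}, are known from the work of Sandier and Serfaty \cite{SS} and of Leblé and Serfaty \cite{LS}; see also \cite[Chapter 5]{Serfaty}. We include a complete elementary proof. It combines Onsager's smearing \cite{Ons} with the classical idea of placing one random point in each cell of an equal-mass partition, as Rakhmanov, Saff and Zhou \cite{RSZ} do on the sphere.

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:transport}--\ref{sec:proofmain} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:outposts} is needed only for Theorem~\ref{thm:outposts}. The droplet is convex throughout.

\subsection{Transport inequality}\label{sec:transport}

The right-hand side of \eqref{eq:peyre} is infinite as soon as $\nu$ has mass outside $S$. We therefore reflect that mass into $S$ first.

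\begin{proposition}\label{prop:transport}
Every probability measure $\nu$ with bounded density and compact support satisfies
\[
W_2^2(\nu,\sigma)\lesssim I(\nu-\sigma)+\int d_S^2\,d\nu .
\]
\end{proposition}

\begin{proof}
Let $p(z)=\inf\{t>0: z\in tS\}$. This function is homogeneous of degree one, smooth away from the origin and comparable to $|z|$, and $S=\{p\le1\}$. Define
\[
R(z)=z\quad\text{on }S,\qquad R(z)=\frac{z}{p(z)^2}\quad\text{outside }S.
\]
For the unit disc this is the usual inversion. Outside $S$ the map $R$ preserves rays and $p(R(z))=1/p(z)$, so it sends $\CC\setminus S$ injectively into $S$. There
\[
DR=\frac1{p^2}\left(\mathrm{Id}-\frac{2\,z\otimes\nabla p}{p}\right).
\]
The matrix in parentheses is bounded, and its determinant is $1-2z\cdot\nabla p/p=-1$ by Euler's identity. Hence $R:\CC\to S$ is Lipschitz and $\|DR\|^2\lesssim|\det DR|$. Changing variables in $\CC\setminus S$, we get for every $f\in C^1(\CC)$
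\begin{equation}\label{eq:dirichlet}
\int_\CC|\nabla(f\circ R)|^2\,dA\lesssim\int_S|\nabla f|^2\,dA\le\frac1a\int|\nabla f|^2\,d\sigma .
\end{equation}

Let $R_\#\nu$ be the image of $\nu$ under $R$. Since $R$ fixes $S$, we have $\int f\,d(R_\#\nu-\sigma)=\int f\circ R\,d(\nu-\sigma)$. So \eqref{eq:peyre}, \eqref{eq:green} and \eqref{eq:dirichlet} give
\[
W_2^2(R_\#\nu,\sigma)\lesssim I(\nu-\sigma).
\]
Since $R$ is Lipschitz and fixes $S$, we also have $|z-R(z)|\lesssim d_S(z)$, and therefore $W_2^2(\nu,R_\#\nu)\lesssim\int d_S^2\,d\nu$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Energy of the eigenvalues}\label{sec:energy}

Let $\eta_i$ be the uniform probability measure on the disc of centre $z_i$ and radius $1/\sqrt n$, and let $\widetilde\mu=\frac1n\sum\eta_i$.

\begin{proposition}\label{prop:energy}
There is a constant $C_0>0$ such that, for all large $n$,
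\[
\EE\exp\left(n^2I(\widetilde\mu-\sigma)+\frac n2\sum_{i}\zeta(z_i)\right)\le e^{C_0n}.
\]
\end{proposition}

\begin{proof}
Set
\[
F(z_1,\dots,z_n)=\sum_{i\ne j}\log\frac1{|z_i-z_j|}-2n\sum_iU^\sigma(z_i)+n^2I(\sigma)+\frac n2\log n .
\]
Since $Q=\zeta-2U^\sigma+\text{const}$, the law \eqref{eq:law} can be written as
\begin{equation}\label{eq:split}
d\PP=\frac1Z\,e^{-F-n\sum\zeta(z_i)}\,dA^{\otimes n},
\end{equation}
where $Z$ is the normalizing constant. Lemmas~\ref{lem:smear} and~\ref{lem:Z} below show that $n^2I(\widetilde\mu-\sigma)\le F+Cn$ and $Z\ge e^{-Cn}$. The expectation is therefore at most $e^{2Cn}\left(\int e^{-n\zeta/2}\,dA\right)^n$, and the integral is bounded by \eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:smear}
For every configuration, $n^2I(\widetilde\mu-\sigma)\le F+Cn$.
\end{lemma}

\begin{proof}
We compare $F$ term by term with
\[
n^2I(\widetilde\mu-\sigma)=\sum_{i\ne j}I(\eta_i,\eta_j)-2n\sum_i\int U^\sigma\,d\eta_i+n^2I(\sigma)+\sum_iI(\eta_i).
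\]
The kernel $-\log|z-w|$ is superharmonic in each variable, so $I(\eta_i,\eta_j)\le-\log|z_i-z_j|$. Since $\Delta U^\sigma\ge-2b$, the function $U^\sigma(z)+\frac b2|z-z_i|^2$ is subharmonic, so $\int U^\sigma\,d\eta_i\ge U^\sigma(z_i)-\frac b{4n}$. By scaling, $I(\eta_i)=\frac12\log n+\frac14$. The lemma follows with $C=\frac b2+\frac14$.
\end{proof}

\begin{lemma}\label{lem:Z}
The normalizing constant in \eqref{eq:split} satisfies $Z\ge e^{-Cn}$.
\end{lemma}

\begin{proof}
Enclose $S$ in a square of side $L$. Let $k=\lceil\sqrt n\,\rceil$ and write $n=n_1+\dots+n_k$ with integers $1\le n_l\le k$. Cut the square into $k$ vertical strips of $\sigma$-masses $n_l/n$. Then cut the $l$-th strip horizontally into $n_l$ rectangles of $\sigma$-mass $1/n$. This produces rectangles $B_1,\dots,B_n$ whose heights add up to $kL$ and whose widths add up to at most $kL$. Thus
\[
\sum_i\diam B_i\le2kL\le4L\sqrt n .
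\]

The probability measures $\sigma_i=n\,\sigma|_{B_i}$ add up to $n\sigma$, so $\sum_{i,j}I(\sigma_i,\sigma_j)=n^2I(\sigma)$. They also satisfy $-I(\sigma_i)\le\log\diam B_i$. Using $\log t\le t$ in the last step, we get
\begin{align*}
\int F\,d\sigma_1\cdots d\sigma_n&=\sum_{i\ne j}I(\sigma_i,\sigma_j)-n^2I(\sigma)+\frac n2\log n\\
&=-\sum_iI(\sigma_i)+\frac n2\log n\le\sum_i\log\left(\sqrt n\,\diam B_i\right)\le4Ln .
\end{align*}

On $S$ we have $\zeta=0$ and $dA\ge d\sigma/b$. Restrict the integral defining $Z$ to the configurations with one point in each $B_i\cap S$. These points can be labelled in $n!$ ways, so Jensen's inequality and $n!\ge(n/e)^n$ give
\[
Z\ge\frac{n!}{(bn)^n}\int e^{-F}\,d\sigma_1\cdots d\sigma_n\ge(be)^{-n}e^{-4Ln}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

It remains to compare $d_S^2$ with $\zeta$. Near the droplet the comparison is standard (see \cite{AHM15}), and we recall the argument.

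\begin{lemma}\label{lem:growth}
There is $r>0$ such that $\zeta(z)\ge a\,d_S(z)^2$ whenever $d_S(z)\le r$.
\end{lemma}

\begin{proof}
The non-negative $C^1$ function $\zeta$ vanishes on $S$, so $\nabla\zeta=0$ on $\partial S$. Outside $S$ it solves $\Delta\zeta=\Delta Q$, with zero boundary values on a smooth curve and with right-hand side smooth near that curve. It is therefore $C^2$ up to $\partial S$ from the outside \cite[Lemma 6.18]{GT}. Differentiating $\nabla\zeta=0$ along $\partial S$ shows that the exterior Hessian annihilates the tangent vector. So the second normal derivative equals the trace $\Delta Q\ge4a$. Taylor's formula along the normals gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing from $\mu$ to $\widetilde\mu$ moves mass by at most $1/\sqrt n$. So Proposition~\ref{prop:transport}, applied to $\widetilde\mu$, gives
\[
W_2^2(\mu,\sigma)\lesssim\frac1n+I(\widetilde\mu-\sigma)+\int d_S^2\,d\mu .
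\]
By \eqref{eq:basic} there is $T$ such that $\zeta(z)\ge\max\{\delta\log|z|,\,4(C_0+1)\}$ for $|z|\ge T$. For such $z$ and for $n\ge8/\delta$,
\[
d_S(z)^2\le|z|^2\le e^{n\zeta(z)/4}\le e^{n\zeta(z)/2-(C_0+1)n}.
\]
For $|z|\le T$, Lemma~\ref{lem:growth} gives $d_S^2\lesssim\zeta+\one_{\{d_S>r\}}$. With $N=\#\{i:d_S(z_i)>r\}$, we conclude that
\begin{equation}\label{eq:final}
W_2^2(\mu,\sigma)\lesssim X+\frac Nn,\qquad X:=\frac1n+I(\widetilde\mu-\sigma)+\int\left(\zeta+e^{n\zeta/2-(C_0+1)n}\right)d\mu .
\end{equation}
Every term in the exponent of Proposition~\ref{prop:energy} is non-negative. Dropping terms, and using Jensen's inequality for the first two bounds, we find
\[
\EE\,I(\widetilde\mu-\sigma)\le\frac{C_0}n,\qquad\EE\sum_i\zeta(z_i)\le2C_0,\qquad\EE\,e^{n\zeta(z_i)/2}\le e^{C_0n}.
\]
Hence $\EE X\lesssim1/n$.

So far we have not used $S^*=S$. Together with \eqref{eq:basic}, it makes $\zeta$ bounded below by a positive constant on $\{d_S\ge r\}$. Thus $\EE N\lesssim\EE\sum\zeta(z_i)\lesssim1$, and \eqref{eq:final} gives $\EE\,W_2^2(\mu,\sigma)\lesssim1/n$.
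\end{proof}

\begin{remark}
Convexity served only to write down $R$. Any smooth Jordan domain is the image of the disc under a bi-Lipschitz homeomorphism of the plane. Conjugating the map $R$ of the disc by this homeomorphism gives a Lipschitz retraction onto $S$ that satisfies \eqref{eq:dirichlet}, so Theorem~\ref{thm:main} holds without convexity. It also holds for the Coulomb gas at any fixed inverse temperature $\beta>0$. One multiplies the exponents in \eqref{eq:split} and Proposition~\ref{prop:energy} by $\beta/2$, and only the constants change.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:outposts}}\label{sec:outposts}

\begin{proof}[Proof of (a)]
Let $\chi:\CC\to[0,1]$ be smooth and radial, supported in $\frac32<|z|<4$ and equal to $1$ on $2\le|z|\le3$. Set
\[
Q(z)=(1-\chi(z))\,|z|^2+\chi(z)\left(1+\log|z|^2\right).
\]
For the Ginibre potential $Q_0=|z|^2$, the function $\widehat Q_0$ equals $|z|^2$ in the unit disc and $1+\log|z|^2$ outside it. Since $\widehat Q_0\le Q\le Q_0$, we have $\widehat Q=\widehat Q_0$. So the droplet of $Q$ is the closed unit disc and $Q$ is regular, but $S^*$ contains the annulus $2\le|z|\le3$.

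By Kostlan's theorem for radial potentials \cite[Section 4.7]{HKPV}, the set of moduli of the eigenvalues has the law of $\{Y_1,\dots,Y_n\}$, where the $Y_k$ are independent and $Y_k$ has density proportional to $w_k(t)=t^{2(n-k)+1}e^{-nQ(t)}$ on $(0,\infty)$. For $k\le n/2$, the bound $(n-k)!\le n!\,(2/n)^k$ and Stirling's formula give
\[
\int_0^{3/2}w_k\,dt\le\frac{(n-k)!}{2n^{n-k+1}}\lesssim\frac{2^ke^{-n}}{\sqrt n},\qquad\text{while}\qquad\int_2^3w_k\,dt=e^{-n}\int_2^3t^{1-2k}\,dt\ge9^{-k}e^{-n}.
\]
Hence $\PP(Y_k\le\frac32)\lesssim18^k/\sqrt n$. Let $m=\lfloor\frac1{10}\log n\rfloor$. The sum of these probabilities over $k\le m$ tends to zero. So, with probability tending to one, at least $m$ eigenvalues are at distance at least $\frac12$ from $S$. On that event $W_2^2(\mu,\sigma)\ge m/(4n)$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $r$ from Lemma~\ref{lem:growth}. Any transport plan moves a mass $N/n$ by at least $r$, so $W_2^2(\mu,\sigma)\ge r^2N/n$. Combining this with \eqref{eq:final} and $\EE X\lesssim1/n$, we obtain
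\begin{equation}\label{eq:twosided}
\frac{r\,\EE\sqrt N}{\sqrt n}\le\EE\,W_2(\mu,\sigma)\lesssim\frac{1+\EE\sqrt N}{\sqrt n},
\end{equation}
which proves both implications.
\end{proof}

\begin{proof}[Proof of (c)]
By \eqref{eq:twosided} it is enough to show that $\EE N\lesssim\log n$. We use the usual maximum principle argument for weighted polynomials (compare \cite[Section 3]{AHM10}). Let $P_j$ be the orthonormal polynomial of degree $j$ in $L^2(e^{-nQ}dA)$. The first intensity of the eigenvalues is $\sum_{j<n}|P_j|^2e^{-nQ}$, so
\[
\EE N=\sum_{j=0}^{n-1}\int_{\{d_S>r\}}|P_j|^2e^{-nQ}\,dA .
\]
For $z\in S$ and a large constant $M$, the function $w\mapsto|P_j(w)|^2e^{-nQ(w)+Mn|w-z|^2}$ has a subharmonic logarithm on $|w-z|<1$. Averaging over $|w-z|<1/\sqrt n$ gives $|P_j|^2e^{-nQ}\le e^Mn$ on $S$.

Let $G$ be the Green function of $\CC\setminus S$ with pole at infinity. The function $\log|P_j|^2-n\widehat Q+2(n-j)G$ is subharmonic and bounded above in $\CC\setminus S$, and it is at most $M+\log n$ on $\partial S$. By the maximum principle,
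\[
|P_j|^2e^{-nQ}\le e^Mn\,e^{-2(n-j)G-n\zeta}\qquad\text{outside }S.
\]
On $\{d_S>r\}$ we have $G\ge c>0$. Using \eqref{eq:basic} and the normalization of $P_j$, we conclude that
\[
\EE N\lesssim\sum_{k\ge1}\min\{1,\,ne^{-2ck}\}\lesssim\log n. \qedhere
\]
\end{proof}

\end{document}
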